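\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\vc}[1]{{\bf #1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vw}{\vc{w}}
\newcommand{\vn}{\vc{n}}
\newcommand{\vU}{\vc{U}}
\newcommand{\vV}{\vc{V}}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\Ds}{\mathbb{D}_x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\dS}{\,{\rm d}S_x}
\newcommand{\Dt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\intO}[1]{\int_{\Omega} #1 \,{\rm d}x}
\newcommand{\bfphi}{\boldsymbol{\varphi}}

\title{A short proof of global boundedness for the barotropic Navier--Stokes system with in/out flow boundary conditions}
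\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\v rezina, Feireisl and Novotn\'y proved that the barotropic Navier--Stokes system with a hard--sphere pressure and in/out flow boundary conditions has a bounded absorbing set. We obtain their theorem from a single energy estimate. The boundary velocity is extended as the sum of a dilation and an explicit boundary layer with non--negative divergence, which turns the pressure into a damping term on the whole domain. The proof needs no separate pressure estimate, no Bogovskii operator and no vector potential. It also allows non--zero flux through the inner components of the boundary.
\end{abstract}

\section{Introduction}
\label{I}

A fluid that flows through a container exchanges mass and energy with its surroundings. A statistical description of its long--time motion presupposes that the energy does not accumulate. We study this question for the density $\vr(t,x)$ and the velocity $\vu(t,x)$ of a viscous barotropic fluid in a bounded domain $\Omega \subset R^d$:
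\begin{equation} \label{i1}
\begin{split}
\partial_t \vr + \Div (\vr \vu) &= 0,\\
\partial_t (\vr \vu) + \Div (\vr \vu \otimes \vu) + \Grad p(\vr) &= \Div \mathbb{S}(\Ds \vu) + \vr \vc{g}.
\end{split}
\end{equation}
Here $\Ds \vu$ is the symmetric part of $\Grad \vu$, and
\begin{equation} \label{i2}
\mathbb{S}(\Ds \vu) = \mu \Big( 2 \Ds \vu - \frac{2}{d} \Div \vu \, \mathbb{I} \Big) + \lambda \Div \vu \, \mathbb{I}, \quad \mu > 0,\ \lambda \geq 0.
\end{equation}
With $\vn$ denoting the outer normal, the boundary conditions are
\begin{equation} \label{i3}
\vu|_{\partial \Omega} = \vu_b, \qquad \vr|_{\Gamma_{\rm in}} = \vr_b, \qquad
\Gamma_{\rm in} = \{ x \in \partial \Omega \mid \vu_b \cdot \vn < 0 \}.
\end{equation}
The pressure is of hard--sphere type,
\begin{equation} \label{HS}
p \in C^1[0, \Ov{\vr}), \quad 0 < \Ov{\vr} < \infty, \quad p' > 0 \ \mbox{in}\ (0, \Ov{\vr}), \quad \lim_{\vr \to \Ov{\vr}-} p(\vr) = \infty,
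\end{equation}
and its potential $P$ is a fixed solution of $P'(\vr)\vr - P(\vr) = p(\vr)$.

Bounded absorbing sets for isentropic flows with no--slip boundary conditions go back to Feireisl and Petzeltov\'a \cite{FP}. For open systems, Fanelli, Feireisl and Hofmanov\'a \cite{FFH} showed that bounded trajectories generate stationary statistical solutions, and obtained energy bounds for data with $\Ds \vu_b \geq 0$. Under the law \eqref{HS}, stationary solutions were constructed by Feireisl and Novotn\'y \cite{FN}, and global weak solutions by Choe, Novotn\'y and Yang \cite{CNY}, in each case with further assumptions on the data.

B\v rezina, Feireisl and Novotn\'y \cite{BFN} proved that \eqref{i1}--\eqref{HS} has a bounded absorbing set if the flux of $\vu_b$ is positive through the outer component of $\partial\Omega$ and zero through all the others. Their proof, the only one known to us, has four steps.
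\begin{enumerate}
\item The net flux is carried by a field supported near an extremal point of $\partial \Omega$. This gives control of the pressure on a small open set.
\item The rest of $\vu_b$ is represented by a vector potential in $\Omega$.
\item The potential is cut off in the manner of Leray \cite{Ler} and Hopf \cite{Hop}, so that Hardy's inequality controls the convective term.
\item The pressure is estimated on the rest of $\Omega$ by means of the Bogovskii operator, and a small multiple of this estimate is added to the energy inequality.
\end{enumerate}
Abbatiello and Feireisl \cite{AF} use the same decomposition for time periodic flows.

We give a proof that keeps only the cut--off and Hardy's inequality from this list. It starts by subtracting a small dilation $\alpha x$ from $\vu_b$. The remainder has \emph{strictly positive} flux through \emph{every} component of the boundary. Such a field can be cut off with a divergence that is merely non--negative, instead of zero. For this it suffices to arrange two strict inequalities on $\partial \Omega$, which takes one scalar Poisson equation on the boundary. The resulting extension of $\vu_b$ is
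\begin{equation} \label{i4}
\vU = \alpha x + \theta(r) \vc{a} + \theta'(r) \vc{b}, \qquad r = {\rm dist}[x, \partial \Omega],
\end{equation}
and it satisfies $\Div \vU \geq d \alpha > 0$ everywhere. The energy inequality relative to $\vU$ thus controls $\intO{p(\vr)}$, and Gronwall's argument applies directly.

Several ideas are borrowed. The favorable sign of fields with $\Ds \vU \geq 0$ and the freedom to change the extension are used in \cite{BFN,FFH}. The field $x$ is the classical virial multiplier. The last two terms of \eqref{i4} imitate Hopf's field ${\bf curl}(\theta(r) \vc{z}) = \theta(r) {\bf curl}\,\vc{z} + \theta'(r) \Grad r \times \vc{z}$. Extensions with non--negative divergence also occur in the existence theory, see Girinon \cite{Gir} and \cite{CNY,FN}. Our contribution is the construction \eqref{i4} and the shorter argument it permits.

Section \ref{M} contains the hypotheses and the theorem. The energy inequality is prepared in Section \ref{B}, the field \eqref{i4} is built in Section \ref{E}, and the two are combined in Section \ref{S}. Section \ref{C} comments on the scope of the method.

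\section{Preliminaries, main result}
\label{M}

Throughout, $\Omega \subset R^d$, $d = 2,3$, is a bounded domain of class $C^\infty$. As in \cite{BFN}, we take $\vu_b \in C^2_c(R^d; R^d)$ and $\vr_b \in C^1_c(R^d)$, with $0 < \vr_b < \Ov{\vr}$ on $\Gamma_{\rm in}$. We write $\| \cdot \|$ for the norm of $L^2(\Omega)$. The letters $c$, $C$ denote positive constants that never depend on the solution.

\subsection{Global weak solutions}

For a field $\vU \in C^1(\Ov{\Omega}; R^d)$ we put
\[
E_{\vU}(t) = \intO{ \Big[ \frac12 \vr |\vu - \vU|^2 + P(\vr) \Big] (t, \cdot) }.
\]
The energy supplied through the inflow boundary is the constant $Q = - \int_{\Gamma_{\rm in}} P(\vr_b) \vu_b \cdot \vn \dS$. Its finiteness is implicit in the notion of solution, and is automatic if $\sup_{\Gamma_{\rm in}} \vr_b < \Ov{\vr}$.

\begin{Definition}[Global weak solution] \label{MD1}
A pair $(\vr, \vu)$ is a \emph{global weak solution} of \eqref{i1}--\eqref{HS} if it has the following properties.
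\begin{itemize}
\item We have $0 \leq \vr \leq \Ov{\vr}$, $\vu - \vu_b \in L^2_{\rm loc}((0,\infty); W^{1,2}_0(\Omega; R^d))$ and $p(\vr) \in L^1_{\rm loc}((0,\infty) \times \Ov{\Omega})$. Both $\vr$ and $\vc{m} = \vr \vu$ are weakly continuous functions of $t > 0$ with values in $L^1(\Omega)$.

\item For all $\varphi \in C^1_c((0,\infty) \times (\Omega \cup \Gamma_{\rm in}))$,
\begin{equation} \label{M1}
\int_0^\infty \intO{ [ \vr \partial_t \varphi + \vr \vu \cdot \Grad \varphi ] } \dt = \int_0^\infty \int_{\Gamma_{\rm in}} \varphi \vr_b \vu_b \cdot \vn \dS \dt.
\end{equation}

\item For all $\bfphi \in C^1_c((0,\infty) \times \Omega; R^d)$,
\begin{equation} \label{M2}
\int_0^\infty \intO{ \Big[ \vr \vu \cdot \partial_t \bfphi + \big( \vr \vu \otimes \vu + p(\vr) \mathbb{I} - \mathbb{S}(\Ds \vu) \big) : \Grad \bfphi + \vr \vc{g} \cdot \bfphi \Big] } \dt = 0.
\end{equation}

\item For $\vU = \vu_b$, the energy inequality
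\begin{equation} \label{M3}
\begin{split}
\Dt E_{\vU} &+ \intO{ \mathbb{S}(\Ds \vu) : \Grad (\vu - \vU) } + \intO{ [ \vr \vu \otimes \vu + p(\vr) \mathbb{I} ] : \Grad \vU } \\
&\leq \intO{ \Big[ \frac12 \vr \vu \cdot \Grad |\vU|^2 + \vr \vc{g} \cdot (\vu - \vU) \Big] } + Q
\end{split}
\end{equation}
holds in the sense of distributions on $(0, \infty)$.
\end{itemize}
\end{Definition}

This is \cite[Definition 2.1]{BFN}, except that we ask for weak continuity only in $L^1$. At a given time, the energy is evaluated on the weakly continuous representatives of $\vr$ and $\vc{m}$. Thus $\vr |\vu|^2$ means $|\vc{m}|^2/\vr$, which for $\vr = 0$ equals $0$ if $\vc{m} = 0$ and $\infty$ otherwise. At $0$ and $\Ov{\vr}$, the function $P$ is defined by its limits.

\subsection{Geometry of the domain}
\label{G}

Let $\Gamma_0, \dots, \Gamma_N$ be the components of $\partial \Omega$, with $\Gamma_0$ the outer one. Let $\Omega_i$ be the bounded region enclosed by $\Gamma_i$, and set $F_i = \int_{\Gamma_i} \vu_b \cdot \vn \dS$. We assume
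\begin{equation} \label{M4}
F_0 > 0, \qquad \frac{F_i}{|\Omega_i|} > - \frac{F_0}{|\Omega_0|} \quad \mbox{for}\ i = 1, \dots, N.
\end{equation}
The hypothesis of \cite{BFN} is the special case $F_0 > 0$, $F_1 = \dots = F_N = 0$.

We use three textbook facts, in which $r(x) = {\rm dist}[x, \partial \Omega]$.
\begin{itemize}
\item[(a)] In a sufficiently thin collar $\{ x \in \Ov{\Omega} \mid r \leq r_0 \}$, the function $r$ and the nearest point projection $\pi$ onto $\partial \Omega$ are smooth, and $\Grad r = - \vn \circ \pi$. See \cite[Section 14.6]{GT}.

\item[(b)] Hardy's inequality $\| \vw / r \|^2 \leq C_H \| \Grad \vw \|^2$ holds for $\vw \in W^{1,2}_0(\Omega; R^d)$. In particular, $\| \vw \| \leq C \| \Grad \vw \|$. See \cite[Section III.6]{Gal}.

\item[(c)] If $f \in C^1(\Gamma_i)$ has zero mean, then the Laplace--Beltrami equation $\Delta_\Gamma \phi = f$ has a solution $\phi \in C^2(\Gamma_i)$. See \cite[Chapter 4]{Aub}. For $d = 2$ one just integrates twice along the curve.
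\end{itemize}

\subsection{Main result}

\begin{Theorem}[Bounded absorbing set] \label{TM1}
Let $\Omega$, $\vr_b$, $\vu_b$ be as above, let \eqref{HS} and \eqref{M4} hold, and let $\vc{g} \in L^\infty(\Omega; R^d)$. Then there is a constant $\mathcal{E}_\infty$ such that every global weak solution satisfies
\begin{equation} \label{T1}
\limsup_{t \to \infty} \intO{ \Big[ \frac12 \vr |\vu|^2 + P(\vr) \Big] (t, \cdot) } \leq \mathcal{E}_\infty,
\end{equation}
\begin{equation} \label{T2}
\limsup_{T \to \infty} \int_T^{T+1} \Big[ \| \vu \|^2_{W^{1,2}(\Omega; R^d)} + \intO{ p(\vr) } \Big] \dt \leq \mathcal{E}_\infty.
\end{equation}
\end{Theorem}

This contains \cite[Theorem 2.3]{BFN}. No result of \cite{BFN} is used in the proof.

\section{Energy estimates}
\label{B}

In this section, $\vU \in C^1(\Ov{\Omega}; R^d)$ is any field with $\vU = \vu_b$ on $\partial \Omega$, and constants may depend on $\vU$. We set
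\[
\vw = \vu - \vU, \qquad q = p(\vr) - p(0) \geq 0, \qquad D(t) = \| \Grad \vw \|^2 + \intO{ q }.
\]

\subsection{Bounds on the energy}

The potential $P$ is convex, since $P'' = p'/\vr$, and so it is bounded below on $(0, \Ov{\vr})$. Let $\vr_* = \Ov{\vr}/2$. As $(P/\vr)' = p/\vr^2$ and $p$ is increasing,
\[
P(\vr) - \frac{\vr}{\vr_*} P(\vr_*) = \vr \int_{\vr_*}^{\vr} \frac{p(z)}{z^2} \,{\rm d}z \leq \Big( \frac{\vr}{\vr_*} - 1 \Big) p(\vr) \leq |p(\vr)|.
\]
Together with $\intO{ \vr |\vw|^2 } \leq C \| \Grad \vw \|^2$, this gives
\begin{equation} \label{B1}
- C \leq E_{\vU} \leq C (1 + D) \quad \mbox{a.e. in}\ (0, \infty).
\end{equation}
In particular, $E_{\vU}$ is locally integrable.

\subsection{Energy inequality}

We first check that \eqref{M3} holds for $\vU$, cf. \cite[Remark 2.2]{BFN}. The functions $\vc{Z} = \vU - \vu_b$ and $\zeta = \frac12 (|\vU|^2 - |\vu_b|^2)$ are of class $C^1$ and vanish on $\partial \Omega$, so they are $O(r)$. Multiply them by $\eta(kr)$, where $\eta$ is smooth, $\eta = 0$ on $[0,1]$ and $\eta = 1$ on $[2, \infty)$. For large $k$ the products are bounded in $C^1$ and compactly supported, and they converge pointwise in $\Omega$, with their gradients, as $k \to \infty$. By dominated convergence, \eqref{M2} and \eqref{M1} yield
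\[
\begin{split}
\Dt \intO{ \vr \vu \cdot \vc{Z} } &= \intO{ \Big[ \big( \vr \vu \otimes \vu + p(\vr) \mathbb{I} - \mathbb{S}(\Ds \vu) \big) : \Grad \vc{Z} + \vr \vc{g} \cdot \vc{Z} \Big] }, \\
\Dt \intO{ \vr \zeta } &= \intO{ \vr \vu \cdot \Grad \zeta }
\end{split}
\]
in the sense of distributions. Subtract the first identity from \eqref{M3} written for $\vu_b$, and add the second. Since $E_{\vU} = E_{\vu_b} - \intO{ \vr \vu \cdot \vc{Z} } + \intO{ \vr \zeta }$, the result is \eqref{M3} for $\vU$.

Now insert $\vu = \vU + \vw$ and use
\[
\vu \otimes \vu : \Grad \vU - \frac12 \vu \cdot \Grad |\vU|^2 = \vw \otimes \vw : \Grad \vU + (\vU \cdot \Grad) \vU \cdot \vw.
\]
Inequality \eqref{M3} becomes
\[
\begin{split}
\Dt E_{\vU} &+ \intO{ \mathbb{S}(\Ds \vw) : \Grad \vw } + \intO{ [ \vr \vw \otimes \vw + q \mathbb{I} ] : \Grad \vU } \\
&\leq \intO{ \Big[ \vr \big( \vc{g} - (\vU \cdot \Grad) \vU \big) \cdot \vw - \mathbb{S}(\Ds \vU) : \Grad \vw - p(0) \Div \vU \Big] } + Q.
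\end{split}
\]
As $\vr \leq \Ov{\vr}$, the right--hand side is at most $C (1 + \| \Grad \vw \|) \leq \frac{\mu}{2} \| \Grad \vw \|^2 + C$. On the left, integration by parts gives
\[
\intO{ \mathbb{S}(\Ds \vw) : \Grad \vw } = \mu \| \Grad \vw \|^2 + \Big( \mu - \frac{2\mu}{d} + \lambda \Big) \| \Div \vw \|^2 \geq \mu \| \Grad \vw \|^2.
\]
Therefore
\begin{equation} \label{B2}
\Dt E_{\vU} + \frac{\mu}{2} \| \Grad \vw \|^2 + \intO{ [ \vr \vw \otimes \vw + q \mathbb{I} ] : \Grad \vU } \leq C.
\end{equation}

\section{Extension of the boundary velocity}
\label{E}

\subsection{Subtracting a dilation}

By \eqref{M4}, we can fix $\alpha > 0$ such that $- F_i / |\Omega_i| < d \alpha < F_0 / |\Omega_0|$ for $i = 1, \dots, N$. In the case treated in \cite{BFN}, any small $\alpha > 0$ will do. Put $\vc{v} = \vu_b - \alpha x$. The normal $\vn$ points out of $\Omega_0$ and into $\Omega_1, \dots, \Omega_N$, so the divergence theorem gives
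\begin{equation} \label{E1}
\int_{\Gamma_0} \vc{v} \cdot \vn \dS = F_0 - d \alpha |\Omega_0| > 0, \qquad
\int_{\Gamma_i} \vc{v} \cdot \vn \dS = F_i + d \alpha |\Omega_i| > 0, \quad i = 1, \dots, N.
\end{equation}

\subsection{The boundary layer}

\begin{Lemma} \label{LE}
Let $\vc{v} \in C^1(\Ov{\Omega}; R^d)$ have positive flux through each of $\Gamma_0, \dots, \Gamma_N$. Then for every $\delta > 0$ there is $\vV \in C^1(\Ov{\Omega}; R^d)$ such that
\[
\vV = \vc{v} \ \mbox{on}\ \partial \Omega, \qquad \Div \vV \geq 0 \ \mbox{in}\ \Omega, \qquad r^2 |\Grad \vV| \leq \delta \ \mbox{in}\ \Omega.
\]
\end{Lemma}

\begin{proof}
Let $h_i > 0$ be the mean value of $\vc{v} \cdot \vn$ over $\Gamma_i$. By (c), there is $\phi \in C^2(\partial \Omega)$ with $\Delta_\Gamma \phi = \vc{v} \cdot \vn - h_i$ on $\Gamma_i$. Fix $M > \max |\Div \vc{v}|$ and define two $C^1$ fields in the collar,
\[
\vc{a} = \vc{v} + M r \Grad r, \qquad \vc{b} = (\nabla_\Gamma \phi) \circ \pi,
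\]
where $\nabla_\Gamma$ is the surface gradient. By (a), $\vc{b} \cdot \Grad r = 0$. Since $\vc{b}$ is constant along the normals, its divergence on $\partial \Omega$ equals its surface divergence $\Delta_\Gamma \phi$. Hence, on $\Gamma_i$,
\[
\Div \vc{a} = \Div \vc{v} + M > 0, \qquad
\vc{a} \cdot \Grad r + \Div \vc{b} = - \vc{v} \cdot \vn + \Delta_\Gamma \phi = - h_i < 0.
\]
By continuity, we may decrease $r_0$ so that $r_0 < 1$ and
\begin{equation} \label{E2}
\Div \vc{a} > 0, \qquad \vc{a} \cdot \Grad r + \Div \vc{b} < 0 \qquad \mbox{whenever}\ r \leq r_0.
\end{equation}

Take a smooth non--increasing function $\chi$ with $\chi = 1$ on $(-\infty, -2]$ and $\chi = 0$ on $[-1, \infty)$. For $0 < \ep < r_0$, let $\theta(s) = \chi(\ep \log s)$. Then $\theta = 1$ near $s = 0$, and $\theta(s) = 0$ for $s \geq \ep$ because $e^{-1/\ep} < \ep$. Moreover,
\begin{equation} \label{E3}
0 \leq \theta \leq 1, \qquad \theta' \leq 0, \qquad s |\theta'(s)| + s^2 |\theta''(s)| \leq C \ep.
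\end{equation}
Here and below, $C$ does not depend on $\ep$. Set
\[
\vV = \theta(r) \vc{a} + \theta'(r) \vc{b}
\]
in the collar, and $\vV = 0$ elsewhere. This field is of class $C^1$ and equals $\vc{v}$ on $\partial \Omega$. As $\vc{b} \cdot \Grad r = 0$, its divergence contains no term with $\theta''$, and \eqref{E2}, \eqref{E3} give
\[
\Div \vV = \theta(r) \Div \vc{a} + \theta'(r) \big( \vc{a} \cdot \Grad r + \Div \vc{b} \big) \geq 0.
\]
Finally, $r \leq \ep$ on the support of $\vV$, so by \eqref{E3}
\[
r^2 |\Grad \vV| \leq C r^2 \big( \theta(r) + |\theta'(r)| + |\theta''(r)| \big) \leq C \ep.
\]
It remains to choose $\ep$ with $C \ep \leq \delta$.
\end{proof}

\section{Proof of the main result}
\label{S}

In view of \eqref{E1}, Lemma \ref{LE} applies to $\vc{v} = \vu_b - \alpha x$. We take $\delta = \mu / (4 \Ov{\vr} C_H)$ and set
\[
\vU = \alpha x + \vV.
\]
This extension of $\vu_b$ depends on the data only. Since $\Grad \vU = \alpha \mathbb{I} + \Grad \vV$, $\Div \vV \geq 0$ and $q \geq 0$,
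\[
[ \vr \vw \otimes \vw + q \mathbb{I} ] : \Grad \vU \geq d \alpha q - \Ov{\vr} \delta \frac{|\vw|^2}{r^2}.
\]
By Hardy's inequality, the integral of $\Ov{\vr} \delta |\vw|^2 / r^2$ is at most $\frac{\mu}{4} \| \Grad \vw \|^2$. Thus \eqref{B2} yields
\begin{equation} \label{S1}
\Dt E_{\vU} + \kappa D \leq C, \qquad \kappa = \min \{ \mu/4, \, d \alpha \} > 0.
\end{equation}

Combining \eqref{S1} with \eqref{B1}, we get $\Dt E_{\vU} + c E_{\vU} \leq K$ in the sense of distributions, where $c, K > 0$ depend on the data only. So $e^{ct} (E_{\vU} - K/c)$ agrees a.e. with a non--increasing function on $(0,\infty)$. Consequently there is a time $T_0 > 0$, depending on the solution, such that
\begin{equation} \label{S2}
- C \leq E_{\vU}(t) \leq K/c + 1 \quad \mbox{for a.a.}\ t > T_0.
\end{equation}

As $\vr$ and $\vU$ are bounded and $P$ is bounded below, the integral in \eqref{T1} is at most $2 E_{\vU} + C$. It is therefore bounded by a constant determined by the data, for a.a. $t > T_0$. Its integrand is a convex lower semi--continuous function of $(\vr, \vc{m})$ that is bounded below, so the integral is weakly lower semi--continuous on $L^1$. By the weak continuity of $(\vr, \vc{m})$, the same bound holds for every $t > T_0$. This proves \eqref{T1}.

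Finally, fix $\psi \in C^\infty_c(-1,2)$ with $\psi \geq 0$ and $\psi = 1$ on $[0,1]$. For $T > T_0 + 1$, we test \eqref{S1} with $\psi(t - T)$ and use \eqref{S2}:
\[
\kappa \int_T^{T+1} D \dt \leq \int_{T-1}^{T+2} \big[ \psi'(t - T) E_{\vU}(t) + C \psi(t - T) \big] \dt \leq C.
\]
Since $\| \vu \|^2_{W^{1,2}(\Omega; R^d)} + \intO{ p(\vr) } \leq C (1 + D)$, this proves \eqref{T2}. \qed

\section{Concluding remarks}
\label{C}

The flux condition \eqref{M4} enters only through \eqref{E1}. The dilation $\alpha x$ can be replaced by any $\vc{Y} \in C^1(\Ov{\Omega}; R^d)$ such that $\Ds \vc{Y} \geq 0$ and $\Div \vc{Y} > 0$ in $\Ov{\Omega}$, provided $\vu_b - \vc{Y}$ has positive flux through each $\Gamma_i$. The only change in Section \ref{S} is that $d\alpha$ becomes $\min \Div \vc{Y}$.

For solenoidal extensions, non--zero fluxes through the individual components can make the Leray--Hopf inequality fail, see Takeshita \cite{Tak}. Lemma \ref{LE} does not meet this obstruction, since there the flux through each $\Gamma_i$ is produced by sources in a thin layer next to $\Gamma_i$.

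If the total flux is zero, no extension of $\vu_b$ has positive divergence. The supplementary result on impermeable boundaries in \cite[Section 6.1]{BFN}, which rests on conservation of mass, is therefore outside the scope of the present argument.

\end{document}
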